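# Personalized Pricing from Correlated User Profiles: How Far Strategic Silence Unravels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who profiles a social network learns about each user from his peers as well as from the user himself. Users can respond by going silent, at the cost of their social network benefit. We determine how much protection silence provides in the profiling game of Lin, Duan, and Huang, allowing any joint distribution of valuations, any network, and any perfect Bayesian equilibrium (PBE). Let $c$ be the cost of hiding. Let $N$ be the number of users times the profiling accuracy, divided by the information needed to describe the valuations to within an error $\sigma<c/2$. We prove that in every PBE, almost no user hides a valuation below $(1-o(1))\,c\ln N/\ln\ln N$, and the seller extracts valuations up to this level, apart from an average of $2\sigma+o(1)$ per user. Both the leading constant and the threshold $c/2$ are best possible. When valuations lie in a fixed finite set, the seller asymptotically extracts the whole surplus in every PBE and at every profiling accuracy if and only if the joint entropy of the valuations is sublinear in the population. Before that limit is reached, equilibrium selection and commitment matter greatly. Extracting valuations up to $Lc$ can require $N=L^{(1+o(1))L}$ in the seller's worst PBE, whereas $N=O(L)$ suffices in some PBE and $N=O(1)$ suffices with commitment.

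## I. Introduction

Social network data are valuable to a seller because people resemble one another. A profile of one user says something about his friends, and many profiles together reveal patterns that predict the willingness to pay of users who were never profiled.

Privacy regulation, by contrast, works one person at a time. Under informed consent, each user is told that his activity may be used for pricing and may withdraw. Lin, Duan, and Huang [1] modeled this choice as a dynamic Bayesian game and solved it for independent valuations. In their equilibrium, high-valuation users go silent when the stakes are large, and they keep a purchase surplus however large the network is. They left correlated profiles as an open direction. Correlation is the case in which individual consent is most in doubt, and it raises two questions.

**Question 1.** *Can users who are free to go silent keep their surplus from a seller who learns from their peers?*

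**Question 2.** *How much revenue is a seller without commitment guaranteed, and how does this depend on the population and its correlation?*

Two obstacles stand in the way. First, the seller's data are censored by the users she most wants to learn about. If all high types are silent, she has no example of a high valuation, so learning guarantees for random samples do not apply directly. Second, the equilibrium cannot be solved for as in [1]. A high valuation now predicts high prices, so the incentive to hide need not increase with the valuation, and there can be many equilibria. We therefore look for inequalities that every equilibrium must satisfy.

Our main contributions are as follows.

- *A sharp unraveling law.* In every PBE, silence unravels up to the valuation
$$y^*(N)=c\,\frac{\ln N}{\ln\ln N},$$
where $c$ is the cost of hiding and $N$ is an effective sample size (Theorem 1). The bound is non-asymptotic and holds for every prior and network, whatever users know about one another. Its leading constant cannot be improved on any sequence of networks with $o(n^2)$ edges (Theorem 2).

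- *An exact criterion for full extraction.* For valuations in a fixed finite set, the seller asymptotically extracts everything from aware users, at every profiling accuracy, exactly when she can do so from unaware users. Both happen exactly when the joint entropy is $o(n)$ (Corollary 1).

- *The roles of coordination and commitment.* The sample size that the seller needs grows factorially with the target valuation in her worst PBE and at most linearly in some PBE (Theorem 3). With commitment it does not grow (Proposition 1). Commitment can multiply her revenue by an arbitrarily large factor, in contrast with the $12.5\%$ bound on early price announcement in [1].

- *A sharp threshold for idiosyncratic tastes.* Unraveling survives unpredictable taste differences of magnitude less than $c/2$, which covers homophilous networks of large degree (Corollary 2). It can fail completely above $c/2$ (Proposition 2).

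Section II reviews related work and Section III gives the model. Section IV develops the tools, and Section V presents the main theorems. Sections VI and VII study equilibrium selection and commitment, Section VIII treats homophily and idiosyncratic tastes, and Section IX concludes. All proofs are in the appendices.

## II. Related Work

One line of research lets consumers hide from, or disclose to, a price-discriminating seller [1], [3]–[6]. There, one consumer's data do not predict another's valuation. The closest paper with correlation is [2], in which buyers manipulate their interactions to disguise whether their preferences agree. It solves a two-buyer game in closed form and then studies sequential learning among several buyers. We take our game from [1], together with the observation that activity levels are polarized.

A second line studies data externalities [7]–[11]. In particular, Acemoglu et al. [8] and Bergemann et al. [9] show that correlation makes individual data cheap to acquire. That insight motivates this paper. The difficulty here is that the decision to share depends on the private valuation, so the sample is selected and silence is itself a signal.

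Classical unraveling [12], [13], applied to privacy by Peppet [15], stops when the receiver cannot tell whether the sender had evidence [14]. Imperfect profiling creates exactly this doubt. We show that learning from other senders removes it, and we find the rate. Work on multi-sender disclosure such as [16] instead concerns evidence about one common state. Full extraction under correlation is known from Crémer and McLean [17], whose mechanism needs commitment and side bets that can leave a buyer with a loss. Our seller has neither.

We borrow several ideas. Lemma 2 adapts information-theoretic generalization bounds [19], [20]. The construction for Theorem 2 combines nearly equal-revenue market segments, as in [21], with a contagion from rare types in the spirit of Rubinstein [22]. Proposition 1 uses the bid-independent pricing principle of [18]. To our knowledge, no earlier work bounds all equilibria of a profiling game under general correlation, or identifies the scale $\ln N/\ln\ln N$ or the threshold $c/2$.

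## III. System Model

A seller (she) faces $n$ users (each he) on an undirected network. We write $j\sim i$ if $j$ is a neighbor of $i$. The valuation vector $\mathbf v\in[0,\infty)^n$ has an arbitrary, commonly known prior with finite means. The game has three stages.

- **Stage I:** Users simultaneously choose activity levels $x_i\in[0,1]$.
- **Stage II:** The seller profiles the users and sets prices.
- **Stage III:** Each user buys one unit if his valuation is at least his price.

### A. Users' Model

User $i$ receives his purchase surplus plus the social network benefit
$$J_i=x_i\ln\Big(\omega_0+\sum_{j\sim i}x_j\Big),\qquad \omega_0>1 .$$
He knows $v_i$. He may also hold further private information, arbitrarily correlated with the valuations and with other users' information. We call the game *basic* if he knows only $v_i$.

### B. Seller's Model

Given everything that happens in Stage I, each user $i$ is profiled independently with probability $\delta x_i^\alpha$, where $\delta,\alpha\in(0,1)$. The seller observes $s_i=v_i$ if he is profiled and $s_i=\bot$ otherwise. She does not observe activity levels.

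A profiled user is charged $v_i$. A non-profiled user is charged a *fallback price* $p_i\ge0$. This price may be user-specific, as in the network extension of [1], and it may depend on $\mathbf s_{-i}$ and on the seller's private randomization. We regard $p_i$ as defined whether or not $i$ is profiled. The seller's expected revenue is $\Pi$.

### C. Dynamic Bayesian Game Formulation

In a PBE, each user's activity is optimal given his information. For each non-profiled user $i$, the price $p_i$ maximizes $p\,\mathbb P(v_i\ge p\mid\mathbf s)$. Since $\delta<1$, a deviating user who is not profiled produces an on-path signal vector, so off-path beliefs do not affect incentives. In the basic game with a finitely supported prior, a PBE exists by Nash's theorem, because activities can be restricted to $\{0,1\}$ (Lemma 1) and prices to the support of the valuations.

Two quantities govern our results. The first is the *cost of hiding*,
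$$c=\frac{\ln\omega_0}{\delta}.$$
The second measures the complexity of the prior. For $\sigma\ge0$, define
$$D_\sigma=\inf_{\boldsymbol\theta}\Big\{I(\mathbf v;\boldsymbol\theta)+\sum_{i}\mathbb P(|v_i-\theta_i|>\sigma)\Big\},\qquad N=\frac{\delta n}{D_\sigma}.\tag{1}$$
The infimum is over random vectors $\boldsymbol\theta\in\mathbb R^n$ jointly distributed with $\mathbf v$, and $I$ is mutual information in nats. Thus $D_\sigma$ is the rate–distortion cost of describing the valuations to within $\sigma$, with one unit charged per exception. We call $N$ the *effective sample size*.

Taking $\boldsymbol\theta=\mathbf v$ shows that $D_\sigma\le H(\mathbf v)$, the joint entropy. If $\mathbf v$ always lies within $\sigma$, coordinatewise, of one of $R$ fixed vectors, then $D_\sigma\le\ln R$.

## IV. Users' Incentives and the Seller's Inference in Stages I & II

### A. Users' Social Decisions in Stage I

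Conditional on user $i$'s information, let $r_i$ be the expectation of $(v_i-p_i)^+$. Let $b_i\ge\ln\omega_0$ be the expectation of $\ln(\omega_0+\sum_{j\sim i}x_j)$.

**Lemma 1.** *Every best response is either $x_i=0$ (inactive) or $x_i=1$ (active). Inactivity is optimal if and only if $\delta r_i\ge b_i$, and activity is optimal if and only if $\delta r_i\le b_i$. Hence, in every PBE and for every bounded measurable $\phi\ge0$,*
$$\mathbb E\big[(1-x_i)\,\phi(v_i)\,\big((v_i-p_i)^+-c\big)\big]\ge0.\tag{2}$$

In words, a user hides only if he expects a surplus of at least $c$ at the fallback price.

### B. Seller's Inference in Stage II

Let $\nu$ be a law of a pair $(v,x)\in[0,\infty)\times\{0,1\}$, and let $(v,x)$ and $(v',x')$ be independent draws from it. Define the *confusion* of $\nu$ as
$$\chi(\nu)=\mathbb P\big(x=1,\ |v-v'|>2\sigma\big).$$
Let $\nu_i$ be the seller's posterior law of $(v_i,x_i)$ given $\mathbf s$, and put $\chi_i=\mathbb E[\mathbf 1\{s_i=\bot\}\chi(\nu_i)]$.

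**Lemma 2.** *For any user strategies with values in $\{0,1\}$ and any $\sigma\ge0$, we have $\sum_i\chi_i\le 3n/N$.*

So, whoever hides, the seller rarely confuses an active user with a distant type. The lemma places no limit on confusion among inactive types. That must come from incentives.

### C. Seller's Fallback Pricing in Stage II

Fix $\sigma\in[0,c/2)$ and a target valuation $y\ge c$. Put
$$L=\frac yc,\qquad k=\max\Big\{4,\ \ln(4eL),\ \frac{2c}{c-2\sigma}\Big\},\qquad \gamma=\frac ck,\qquad K=k\,e^{kL}.\tag{3}$$

**Lemma 3.** *Let $\phi(v)=e^{-v/\gamma}\mathbf 1\{v\le y\}$. If $p\ge0$ is a revenue-maximizing price for $\nu$, then*
$$\mathbb E_\nu\big[(1-x)\,\phi(v)\,\big((v-p)^+-c+\gamma\big)\big]\le\frac{\gamma k}{2e}\,\chi(\nu).\tag{4}$$

This is the key step. The seller leaves a large surplus to a hidden type only if enough low types hold her price down. If those low types are active, she is confused. If they are inactive, they are hiding for almost no surplus, and under the weight $\phi$ their deficit outweighs the high type's gain.

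**Lemma 4.** *For every $\nu$, $\sigma\ge0$, and $y>0$,*
$$\sup_{p\ge0}\ p\,\nu(v\ge p)\ \ge\ \mathbb E_\nu\min\{v,y\}-2\sigma-2y\big(\chi(\nu)+\nu(x=0,\ v\le y)\big).$$

## V. Analysis of PBE

### A. Unraveling in Every Equilibrium

Write $W(y)=\frac1n\sum_i\mathbb E\min\{v_i,y\}$ for the average valuation capped at $y$.

**Theorem 1.** *Consider any network, prior, and information structure. Let $0\le\sigma<c/2$ and $y\ge c$, and let $N$ and $K$ be as in (1) and (3). Every PBE satisfies*
$$\frac1n\sum_i\mathbb P(x_i=0,\ v_i\le y)\le\frac KN\tag{5}$$
*and*
$$\frac{\Pi}{n}\ \ge\ W(y)-2\sigma-\frac{2yK}{N}.\tag{6}$$
*In particular, fix $c$, $\sigma$, and $\epsilon\in(0,1)$, and let $y=(1-\epsilon)y^*(N)$. Then $K/N$ and $yK/N$ are both at most $N^{-\epsilon+o(1)}$ as $N\to\infty$.*

If valuations are bounded by a constant and $N\to\infty$, Theorem 1 says that the fraction of inactive users vanishes. The seller then collects the whole surplus, up to $2\sigma+o(1)$ per user. This holds however inaccurate the profiling is and however cheap it is to hide, provided these parameters are fixed and $\sigma<c/2$. It also holds when users know each other's valuations or correlate their decisions.

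### B. Sharpness of the Unraveling Level

For large $L$, the factor $K$ equals $(4eL)^L\ln(4eL)$. The next theorem shows that this factorial growth is real.

**Theorem 2.** *Fix $\delta$, $\omega_0$, and $\rho>1$, and put $y_n=y^*(n)$. Take any sequence of networks with $o(n^2)$ edges. For all large $n$, the basic game has a finitely supported prior with $H(\mathbf v)=O(\ln\ln n)$ and a PBE with the following properties.*

1. *With probability $1-o(1)$, all but $o(n)$ users are inactive.*
2. *The revenue per user is $(1+o(1))y_n$. The mean valuation is $(1+\ln\rho+o(1))y_n$, and the mean purchase surplus is $(\ln\rho+o(1))y_n$.*
3. *For each fixed $t\in(1,\rho)$, we have $W(ty_n)=(1+\ln t+o(1))y_n$, and the expected fraction of users who are inactive with valuation at most $ty_n$ tends to $1-1/t$.*

*On an arbitrary sequence of networks, property 1 holds for a prior of entropy $O(\ln\ln n)$ whose valuations are all $O(y_n)$.*

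Here $N\ge n^{1-o(1)}$. Hence both asymptotic conclusions of Theorem 1 fail if $1-\epsilon$ is replaced by any constant greater than $1$.

The equilibrium is a ladder. A group of mass $q$ at valuation $jc$ can hold the price down for a group of mass of order $jq$ whose valuation is slightly more than $c$ higher. The second group then earns enough to hide, and part of it shields a third. The seller's unavoidable mistakes supply a first rung of mass about $1/N$. The ladder reaches most of the population after $L$ rungs, where $L!\approx N$.

The construction also explains why network benefits beyond $\ln\omega_0$ do not improve the seller's worst case on these networks. Correlated users go silent together, so each gives up little by leaving.

### C. Welfare Implications of Informed Consent

Following [1], call users *unaware* if they ignore profiling and are always active. Let $\Lambda=\sum_i\mathbb Ev_i-\Pi$ be the surplus that escapes the seller.

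**Corollary 1.** *Fix $\omega_0$ and a finite set $\mathcal V\subset(0,\infty)$. Consider the basic game on any sequence of networks, with any priors on $\mathcal V^n$. The following are equivalent.*

- *(a) $H(\mathbf v)=o(n)$.*
- *(b) For every $\delta\in(0,1)$, $\Lambda=o(n)$ uniformly over all PBE.*
- *(c) For every $\delta\in(0,1)$, $\Lambda=o(n)$ when users are unaware and the seller prices optimally.*

Thus a population that would lose everything at every profiling accuracy without informed consent also loses everything with it.

Consent can still matter a great deal when valuations exceed $y^*(N)$. In Theorem 2, aware users keep $(\ln\rho+o(1))y_n$ each on average, while unaware users would keep $o(1)$ by Proposition 1 below. On networks of bounded degree the forgone social benefit is $O(1)$, so awareness raises the average payoff. This contrasts with the finding of [1] that awareness harms most users when valuations are independent and uniform.

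## VI. Effect of Equilibrium Selection

The ladder depends on coordinated silence. There is always an equilibrium without factorial amplification.

**Theorem 3.** *Consider the basic game with a finitely supported prior on any network, and put $N_H=\delta n/H(\mathbf v)$. There is a PBE such that, for every $y=Lc>0$,*
$$\frac1n\sum_i\mathbb P(x_i=0,\ v_i\le y)\le\frac{L}{(1-\delta)N_H},\qquad \frac\Pi n\ge W(y)-\frac{2y}{N_H}\Big(3+\frac{L}{1-\delta}\Big).$$

The proof finds a small set of types with a closure property: as long as only these types hide and the seller prices optimally, no other type wants to hide. Consequently, if consent is introduced into a fully active network and the seller and users take turns playing best responses, the first bound holds at every step.

## VII. Impact of Price Commitment

Suppose now that the seller can promise never to use a user's own profile when setting his price.

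**Proposition 1.** *For any $\sigma\ge0$ and $y>0$, the seller can commit to a rule that makes full activity strictly dominant and earns*
$$\frac\Pi n\ge W(y)-2\sigma-\frac{6y}{(1-\delta)N}.$$
*A seller facing unaware users earns at least as much.*

For the priors of Theorem 2, this rule earns asymptotically the whole surplus, which is $1+\ln\rho$ times the revenue in the ladder equilibrium. Since $\rho$ is arbitrary, the value of commitment relative to the seller's worst PBE is unbounded.

The table gives the value of $N_H$ that suffices for $\Pi/n\ge W(y)-\epsilon y$, where $y=Lc$ is large and $\delta$ and $\epsilon$ are fixed.

| Setting | Sufficient effective sample size |
|---|---|
| Commitment, or unaware users | $O(1)$ |
| Some PBE | $O(L)$ |
| Every PBE | $L^{(1+o(1))L}$ |

## VIII. Robustness to Homophily and Idiosyncratic Tastes

### A. Homophilous Networks

Theorem 1 does not need a parametric model of valuations. Local resemblance between neighbors is enough.

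**Corollary 2.** *Suppose that valuations lie in $[0,\bar v]$ and every user has at least $d\ge2$ neighbors. Let $\beta$ be the expected fraction of users whose valuation differs from the average of their neighbors' valuations by more than $\sigma_0$. For every $\sigma>\sigma_0$,*
$$\frac{D_\sigma}{n}\le\beta+\frac2d+\frac{\bar v^2\ln d}{4(\sigma-\sigma_0)^2d}.$$
*Hence, if $\bar v$, $\delta$, $c$, and $\sigma_0<c/2$ are fixed while $d\to\infty$ and $\beta\to0$, then in every PBE the expected fraction of inactive users tends to zero and $\Lambda/n\le2\sigma_0+o(1)$.*

### B. Large Idiosyncratic Tastes

The condition $\sigma<c/2$ says that the unpredictable part of a valuation ranges over an interval shorter than the cost of hiding. It cannot be relaxed to any larger constant.

**Proposition 2.** *Fix $\sigma>c/2$, $\eta>0$, and a bound on the degrees. For all large $n$ and every network obeying this bound, the basic game has a prior with valuations $O(1)$ and $D_\sigma=O(1)$, and a PBE in which the expected fraction of inactive users is at least $1-\eta$ and the mean purchase surplus is at least $1/\eta$.*

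In this example $N$ grows linearly in $n$, yet hiding persists. Idiosyncratic variation supplies a first rung that no amount of data removes, and the ladder built on it shields a much larger common component of the valuations.

## IX. Conclusion

When valuations are correlated, the freedom to go silent delays surplus extraction but need not prevent it. In every equilibrium, silence unravels up to $(1-o(1))\,c\ln N/\ln\ln N$, and in the worst case it unravels no further. The guarantee tolerates idiosyncratic tastes of magnitude below $c/2$ and can fail above that threshold. A promise not to use a user's own profile against him removes the delay altogether.

These are worst-case statements. The priors in Theorem 2 are specially constructed, and natural priors may unravel much faster. Rates for specific models of homophily, the boundary case $\sigma=c/2$, and competition among sellers remain open.

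## References

[1] Q. Lin, L. Duan, and J. Huang, "Personalized pricing through strategic user profiling in social networks," *IEEE/ACM Trans. Netw.*, 2024. arXiv:2508.17111.

[2] Q. Lin, L. Duan, and J. Huang, "Learning from social interactions: Personalized pricing and buyer manipulation," *IEEE Trans. Mobile Comput.*, 2024. arXiv:2603.26631.

[3] V. Conitzer, C. R. Taylor, and L. Wagman, "Hide and seek: Costly consumer privacy in a market with repeat purchases," *Marketing Sci.*, vol. 31, 2012.

[4] P. Belleflamme and W. Vergote, "Monopoly price discrimination and privacy: The hidden cost of hiding," *Econ. Lett.*, vol. 149, 2016.

[5] S. N. Ali, G. Lewis, and S. Vasserman, "Voluntary disclosure and personalized pricing," *Rev. Econ. Stud.*, vol. 90, 2023.

[6] A. Rhodes and J. Zhou, "Personalization and privacy choice," TSE Working Paper 1525, 2025.

[7] J. P. Choi, D.-S. Jeon, and B.-C. Kim, "Privacy and personal data collection with information externalities," *J. Public Econ.*, vol. 173, 2019.

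[8] D. Acemoglu, A. Makhdoumi, A. Malekian, and A. Ozdaglar, "Too much data: Prices and inefficiencies in data markets," *Amer. Econ. J.: Microecon.*, vol. 14, 2022.

[9] D. Bergemann, A. Bonatti, and T. Gan, "The economics of social data," *RAND J. Econ.*, vol. 53, 2022.

[10] J. Miklós-Thal, A. Goldfarb, A. Haviv, and C. Tucker, "Frontiers: Digital hermits," *Marketing Sci.*, 2024.

[11] R. Sun, "The privacy externality of disclosing correlated data," arXiv:2606.15947, 2026.

[12] S. J. Grossman, "The informational role of warranties and private disclosure about product quality," *J. Law Econ.*, vol. 24, 1981.

[13] P. R. Milgrom, "Good news and bad news: Representation theorems and applications," *Bell J. Econ.*, vol. 12, 1981.

[14] R. A. Dye, "Disclosure of nonproprietary information," *J. Accounting Res.*, vol. 23, 1985.

[15] S. R. Peppet, "Unraveling privacy: The personal prospectus and the threat of a full-disclosure future," *Northwestern Univ. Law Rev.*, vol. 105, 2011.

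[16] N. Kartik, F. X. Lee, and W. Suen, "Multi-sender disclosure with costs," arXiv:2601.10048, 2026.

[17] J. Crémer and R. P. McLean, "Full extraction of the surplus in Bayesian and dominant strategy auctions," *Econometrica*, vol. 56, 1988.

[18] A. V. Goldberg, J. D. Hartline, A. R. Karlin, M. Saks, and A. Wright, "Competitive auctions," *Games Econ. Behav.*, vol. 55, 2006.

[19] A. Blum and J. Langford, "PAC-MDL bounds," in *Proc. COLT*, 2003.

[20] A. Xu and M. Raginsky, "Information-theoretic analysis of generalization capability of learning algorithms," in *Proc. NeurIPS*, 2017.

[21] D. Bergemann, B. Brooks, and S. Morris, "The limits of price discrimination," *Amer. Econ. Rev.*, vol. 105, 2015.

[22] A. Rubinstein, "The electronic mail game: Strategic behavior under 'almost common knowledge'," *Amer. Econ. Rev.*, vol. 79, 1989.

[23] Y. Polyanskiy and Y. Wu, *Information Theory: From Coding to Learning*. Cambridge Univ. Press, 2025.

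## Appendix A: Proof for Lemma 1

User $i$'s activity does not affect the law of $\mathbf s_{-i}$, and hence does not affect $r_i$. His expected payoff is
$$x_ib_i+(1-\delta x_i^\alpha)r_i .$$
This is strictly convex in $x_i$ if $r_i>0$ and strictly increasing if $r_i=0$. So every maximizer is an endpoint, and the payoff at $1$ exceeds the payoff at $0$ by $b_i-\delta r_i$.

In a PBE, $x_i=0$ therefore implies $r_i\ge c$. Conditioning on the user's information and randomization shows that the left side of (2) equals $\mathbb E[(1-x_i)\phi(v_i)(r_i-c)]\ge0$. ∎

## Appendix B: Proof for Lemma 2

We use the Donsker–Varadhan inequality [23]. If $\tilde B$ has the law of $B$ and is independent of $A$, then every bounded measurable $f$ satisfies
$$\mathbb Ef(A,B)\le I(A;B)+\ln\mathbb Ee^{f(A,\tilde B)}.\tag{7}$$

Fix $\boldsymbol\theta$ as in (1), and make it conditionally independent of all other variables of the game given $\mathbf v$. Put $\xi=\sum_i\mathbb P(|v_i-\theta_i|>\sigma)$.

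Given $\mathbf s$, draw $(\mathbf v',\boldsymbol\theta')$ from the posterior law of $(\mathbf v,\boldsymbol\theta)$, independently of everything else. Then $(\mathbf s,\mathbf v',\boldsymbol\theta')$ has the law of $(\mathbf s,\mathbf v,\boldsymbol\theta)$, and
$$\chi_i=\mathbb P(s_i=\bot,\ x_i=1,\ |v_i-v_i'|>2\sigma).$$
Let $T=\{i:x_i=1,\ |v_i-\theta_i'|>\sigma\}$. Let $T_1$ and $T_0$ be the numbers of its profiled and non-profiled members.

**Step I (Few members of $T$ are profiled).** The number $T_1$ counts the users with $s_i\ne\bot$ and $|s_i-\theta_i'|>\sigma$, so it is a function of $(\mathbf s,\boldsymbol\theta')$. Replacing $\boldsymbol\theta'$ by $\boldsymbol\theta$ does not change its law. Hence $\mathbb ET_1\le\delta\xi$.

**Step II (Few members of $T$ are non-profiled).** Define $a$ by $(1-\delta)e^a+\delta e^{-1}=1$. Since $\ln z\ge1-1/z$,
$$a=\ln\frac{1-\delta/e}{1-\delta}\ge\delta(1-1/e).$$
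Apply (7) with $A=(\mathbf v,\mathbf x,\mathbf s)$, $B=\boldsymbol\theta'$, and $f=aT_0-T_1$.

When $\boldsymbol\theta'$ is replaced by an independent copy, the members of $T$ are profiled independently with probability $\delta$, given $\mathbf v$, $\mathbf x$, and that copy. So the exponential moment in (7) equals $1$. Also,
$$I(A;\boldsymbol\theta')=I(\mathbf s;\boldsymbol\theta')=I(\mathbf s;\boldsymbol\theta)\le I(\mathbf v;\boldsymbol\theta).$$
Therefore $a\,\mathbb ET_0\le I(\mathbf v;\boldsymbol\theta)+\delta\xi$.

**Step III (Conclusion).** If $x_i=1$ and $|v_i-v_i'|>2\sigma$, then $i\in T$ or $|v_i'-\theta_i'|>\sigma$. Thus
$$\sum_i\chi_i\le\mathbb ET_0+\xi\le\frac{I(\mathbf v;\boldsymbol\theta)+\delta\xi}{\delta(1-1/e)}+\xi\le\frac3\delta\big(I(\mathbf v;\boldsymbol\theta)+\xi\big).$$
Taking the infimum over $\boldsymbol\theta$ gives $3D_\sigma/\delta=3n/N$. ∎

## Appendix C: Proof for Lemma 3

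By (3), we have $2\gamma\le c/2$, $c-2\gamma\ge2\sigma$, and $e^{k}\ge4eL$.

The integrand in (4) can be positive only on the event $B=\{p+c-\gamma<v\le y\}$. On $B$, put $t=v-p-c+\gamma$. Since $te^{-t/\gamma}\le\gamma/e$, the integrand is at most
$$te^{-t/\gamma}\,e^{-p/\gamma-k+1}\le\gamma e^{-k}e^{-p/\gamma}\le\frac{\gamma}{4eL}\,e^{-p/\gamma}.\tag{8}$$
If $\nu(B)=0$, there is nothing to prove. Otherwise $p+\gamma<y$.

Optimality of $p$ gives $p\ge p\,\nu(v\ge p)\ge(p+\gamma)\,\nu(v\ge p+\gamma)$. Hence
$$\nu(v<p+\gamma)\ge\frac{\gamma}{p+\gamma}\ge\frac\gamma y=\frac1{kL}.$$
So at least one of the following two cases holds.

- **Case 1: $\nu(x=0,\ v<p+\gamma)\ge1/(2kL)$.** On this event, $\phi(v)\ge e^{-p/\gamma-1}$ and $(v-p)^+-c+\gamma\le-c/2$. The event therefore contributes at most
$$-\frac c2\cdot e^{-p/\gamma-1}\cdot\frac1{2kL}=-\frac{\gamma}{4eL}\,e^{-p/\gamma}.$$
By (8), the left side of (4) is at most $0$.

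- **Case 2: $\nu(x=1,\ v<p+\gamma)\ge1/(2kL)$.** A valuation from this event and a valuation from $B$ differ by more than $c-2\gamma\ge2\sigma$. Hence $\chi(\nu)\ge\nu(B)/(2kL)$. By (8), the left side of (4) is at most
$$\frac{\gamma}{4eL}\,\nu(B)\le\frac{\gamma k}{2e}\,\chi(\nu).\qquad∎$$

## Appendix D: Proof for Lemma 4

Take two independent draws from $\nu$. Put $u=\min\{v,y\}$, $u'=\min\{v',y\}$, and $G=\{|u-u'|\le2\sigma\}$.

If $G$ fails, the lower draw has valuation below $y$ and more than $2\sigma$ below the other valuation. That draw is either active or inactive. By symmetry,
$$\mathbb P(G^c)\le2\big(\chi(\nu)+\nu(x=0,\ v\le y)\big).$$
On $G$, a user with valuation $v$ accepts the random price $(u'-2\sigma)^+$. This price is independent of $v$ and earns at least
$$\mathbb E[u'\mathbf 1_G]-2\sigma\ge\mathbb Eu-2\sigma-y\,\mathbb P(G^c).$$
The best deterministic price earns at least as much. ∎

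## Appendix E: Proof for Theorem 1

Let $\phi$ be as in Lemma 3. An inactive user is never profiled, and $p_i$ is optimal for $\nu_i$ whenever $s_i=\bot$. Apply (2), and then apply Lemma 3 conditionally on $(\mathbf s,p_i)$. This gives
$$\gamma\,\mathbb E[(1-x_i)\phi(v_i)]\le\mathbb E\big[(1-x_i)\phi(v_i)\big((v_i-p_i)^+-c+\gamma\big)\big]\le\frac{\gamma k}{2e}\,\chi_i .$$
Let $h_i=\mathbb P(x_i=0,\ v_i\le y)$. Since $\phi\ge e^{-kL}$ on $[0,y]$, we obtain $h_i\le K\chi_i/(2e)$. By Lemma 2,
$$\sum_ih_i\le\frac{3K}{2e}\cdot\frac nN,$$
which proves (5).

A profiled user pays $v_i\ge\min\{v_i,y\}$. Applying Lemma 4 to each non-profiled user gives
$$\Pi\ge nW(y)-2\sigma n-2y\sum_i(\chi_i+h_i).\tag{9}$$
Since $K\ge4e^4$, we have $3+3K/(2e)\le K$, and (6) follows.

Finally, let $L=(1-\epsilon)\ln N/\ln\ln N$. For large $N$, we have $k=\ln(4eL)\le\ln\ln N$. Hence $K\le N^{1-\epsilon}\ln\ln N$, while $y=O(\ln N)$. ∎

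## Appendix F: Proof for Theorem 2

### Step I: The Prior

Let $\bar d=o(n)$ be the average degree. Choose $m\to\infty$ with $m(1+\bar d)=o(n)$. Call the $m$ users of lowest degree *anchors* and the others *regular*.

If regular user $i$ has $m_i$ anchor neighbors, put $c_i=\ln(\omega_0+m_i)/\delta$. Then
$$c\le c_i\le c+m_i/\delta,\qquad\sum_im_i\le m\bar d=o(n).\tag{10}$$
Put $\epsilon=\max\{(1-\delta)^m,\ 1/\ln\ln n\}$, which tends to $0$, and $\Delta=1+3\epsilon$. Define
$$u_j=j!\,(\epsilon/2)^{j-1}\quad(j\ge1),\qquad \ell_1=\frac2{1-\delta},\qquad \ell_j=\epsilon u_{j-1}=\frac{2u_j}{j}\quad(j\ge2).$$
Let $M$ be the least integer with $u_M\ge n\ln n$, and put $M'=\lceil\rho M\rceil$. By Stirling's formula, $M=(1+o(1))\ln n/\ln\ln n$. In particular, $M\epsilon^2\to\infty$.

A state consists of a *label* and a *level* $z_i\in\{1,\dots,M'\}$ for each regular user, whose valuation is $v_i=\Delta c_iz_i$. All anchors share one valuation in $(0,c)$, with a different value for each label. States have probabilities proportional to the following weights.

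- **A seed label for each regular user $i$.** All other regular users have level $M'$. User $i$ has level $1$ with weight $\ell_1$, and level $2$ with weight $u_1=1$.
- **A ladder label for each $j\in\{2,\dots,M-1\}$.** All regular users have level $j$ with weight $\ell_j$, and all have level $j+1$ with weight $u_j$.
- **One top label, of total weight $2u_M$.** All regular users share a level $z\in\{M,\dots,M'\}$, with conditional law $\mathbb P(z\ge j)=(M-1)/(j-1)$.

Under the top label, level $M$ has weight $2u_M/M=\ell_M$. For large $n$, level $M'$ has weight at least $u_M/\rho$.

The seed labels have total weight $O(n)=O(u_M/\ln n)$. The ratio $u_j/u_{j-1}=j\epsilon/2$ increases in $j$, so $u_j\le\max\{u_1,u_{M-2}\}$ for $j\le M-2$. The ladder labels thus have total weight at most
$$2\big(u_{M-1}+M(1+u_{M-2})\big)=O\Big(\frac{u_M}{M\epsilon^2}+M\Big)=o(u_M).$$
Hence the top label has probability $1-o(1)$.

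There are $O(M)$ non-seed states. There are at most $2n$ seed states, and their total probability is $O(1/\ln n)$. Therefore $H(\mathbf v)=O(\ln M)=O(\ln\ln n)$.

### Step II: The Seller's Best Response

Let anchors always be active, and let a regular user be active exactly when his level is $1$. With probability at least $1-\epsilon$, independently of the state, some anchor is profiled and the seller learns the label. Her unique optimal prices for regular users, in units of $\Delta c_i$, are then as follows.

- **Seed label of $i$.** If $i$ is non-profiled, levels $1$ and $2$ have posterior weights $(1-\delta)\ell_1=2$ and $1$. Price $1$ earns $3$ and price $2$ earns $2$, so she charges $1$. She charges every other regular user $M'$.
- **Ladder label $j$.** Price $j$ earns $j(\ell_j+u_j)=(j+2)u_j$ and price $j+1$ earns $(j+1)u_j$. So she charges $j$.
- **Top label.** Price $j$ earns $j(M-1)/(j-1)$, which strictly decreases in $j$. So she charges $M$.

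In all other cases, let her choose any optimal price from the support of the user's valuation.

### Step III: The Users' Best Responses

We apply Lemma 1 to each type.

- **Anchors and level $1$.** An anchor has $r_i<c$, and a user of level $1$ has $r_i=0$. Both strictly prefer activity.

- **Levels $2\le j\le M$.** This level occurs with weight $u_{j-1}$ under a label at which the user's price is $j-1$. It occurs with weight $\ell_j=\epsilon u_{j-1}$ under one other label. In both cases all other regular users are inactive, so $b_i=\delta c_i$. Since $\epsilon<1/3$,
$$r_i\ge c_i\,\frac{(1+3\epsilon)(1-\epsilon)}{1+\epsilon}>c_i .$$

- **Levels $M<j<M'$.** These occur only under the top label. So $b_i=\delta c_i$ and $r_i\ge(1-\epsilon)\Delta c_i>c_i$.

- **Level $M'$.** Given this level, the top label has probability $1-o(1)$. So $r_i\ge(1-\epsilon)(1-o(1))(M'-M)c_i$. At most one regular user is active, so $b_i\le\delta c_i+1$. Since $M'-M\to\infty$, we have $\delta r_i>b_i$ for large $n$.

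Every regular user of level at least $2$ therefore strictly prefers inactivity, and the strategies form a PBE.

### Step IV: The Outcome

Under the top label all regular users are inactive, which gives property 1.

By (10), anchors and their neighbors number $o(n)$, and their valuations sum to $o(nM)$ in every state. Every other user has valuation $\Delta cz_i=O(M)$. With probability $1-o(1)$, the label is the top label and the seller learns it. Each such user then buys at the price $\Delta cM=(1+o(1))y_n$.

Under the top label, $z/M$ is bounded and converges in law to a variable $Y\in[1,\rho]$ with $\mathbb P(Y\ge t)=1/t$ for $t\in[1,\rho]$. Since $\mathbb E\min\{Y,t\}=1+\ln t$ on this range, properties 2 and 3 follow.

For arbitrary networks, fix $\epsilon=1/4$ and a constant $m$ with $(1-\delta)^m\le\epsilon$. The weight and entropy estimates of Step I, and all of Steps II and III, are unchanged. Each $c_i$ is at most $\ln(\omega_0+m)/\delta$, so all valuations are $O(y_n)$. ∎

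## Appendix G: Proof for Corollary 1

Assume (a), and take $\sigma=0$ and $y=\max(\mathcal V\cup\{c\})$. Then $N\to\infty$, and Theorem 1 gives (b). Inequality (9) holds for any binary strategies to which the seller responds optimally. With unaware users every $h_i$ is zero, so (9) and Lemma 2 give (c).

For the converse implications, take any strategies with $\Lambda=o(n)$. Let $g>0$ be the smallest gap in $\mathcal V\cup\{0\}$. Let $\hat v_i$ be user $i$'s price rounded up to $\mathcal V$, chosen arbitrarily if the price exceeds $\max\mathcal V$. Whenever $\hat v_i\ne v_i$, the seller collects at most $v_i-g$. So the average probability that $\hat v_i\neq v_i$ is at most $\Lambda/(gn)=o(1)$.

Put
$$\psi(t)=-t\ln t-(1-t)\ln(1-t)+t\ln|\mathcal V|,$$
which is concave and increasing on $[0,1/2]$. Fano's inequality [23] gives $H(\mathbf v\mid\mathbf s)\le n\psi(o(1))=o(n)$. For $\delta\le1/2$, each $s_i$ differs from $\bot$ with probability at most $\delta$, so $H(\mathbf s)\le n\psi(\delta)$. Hence
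$$\limsup_{n\to\infty} H(\mathbf v)/n\le\psi(\delta).$$
Under (b) or (c), this holds for every small $\delta$, and (a) follows. ∎

## Appendix H: Proof for Theorem 3

A *type* is a pair $(i,v)$ with $\mu_i(v):=\mathbb P(v_i=v)>0$. Couple all strategy profiles by giving each user one independent coin, of success probability $\delta$, which decides whether he is profiled when active.

For a set $Z$ of types, let $\mathbf s^Z$ be the signal vector when exactly the types in $Z$ are inactive. For $(i,v)\notin Z$, put
$$Z'=Z\cup\{(i,v)\},\qquad\pi=\mathbb P(v_i=v\mid\mathbf s^{Z'}),\qquad w(Z;i,v)=\mathbb E[\pi(1-\pi)].$$

**Step I (Hiding a type removes information).** The vector $\mathbf s^Z$ is equivalent to the pair consisting of $\mathbf s^{Z'}$ and the bit $\zeta=\mathbf 1\{s_i^Z=v\}$. Given $(\mathbf v,\mathbf s^{Z'})$, this bit equals $1$ with probability $\delta\mathbf 1\{v_i=v\}$.

Apply (7) conditionally on $\mathbf s^{Z'}$, with $f=-t\,\mathbf 1\{\zeta=1,\ v_i\ne v\}$, and let $t\to\infty$. This gives
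$$I(\mathbf v;\mathbf s^Z)-I(\mathbf v;\mathbf s^{Z'})=I(\mathbf v;\zeta\mid\mathbf s^{Z'})\ge\mathbb E\big[-\ln(1-\delta\pi(1-\pi))\big]\ge\delta\,w(Z;i,v).\tag{11}$$

**Step II (Choosing the set).** Start from $Z=\emptyset$. While some $(i,v)\notin Z$ satisfies
$$v\,w(Z;i,v)\ge(1-\delta)\,c\,\mu_i(v),$$
add it to $Z$. The process ends because there are finitely many types, and it adds only types with $v>0$. Summing (11) over the steps shows that the final set satisfies
$$\sum_{(i,v)\in Z}\frac{\mu_i(v)}{v}\le\frac{H(\mathbf v)}{\delta(1-\delta)c}.\tag{12}$$

**Step III (No other type wants to hide).** Take any mixed profile over $\{0,1\}$ in which all types outside $Z$ are active, and let the seller price optimally. Fix $(i,v)\notin Z$.

Let $\tilde{\mathbf s}$ be $\mathbf s$ with the observation $s_i=v$ replaced by $\bot$, and put $\tilde\pi=\mathbb P(v_i=v\mid\tilde{\mathbf s})$. Erasing from $\tilde{\mathbf s}$ the revealed types in $Z$ produces $\mathbf s^{Z'}$. Since more information lowers the expected conditional variance,
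$$\mathbb E[\tilde\pi(1-\tilde\pi)]\le w(Z;i,v).$$

When $s_i=\bot$, the seller assigns probability $q=(1-\delta)\tilde\pi/(1-\delta\tilde\pi)$ to $v_i=v$. An optimal price earns at least $vq$, so $p_i\ge vq$. Hence
$$(v-p_i)^+\le v(1-q)\le\frac{v(1-\tilde\pi)}{1-\delta}.$$
The expected fallback surplus $r_i$ of type $(i,v)$ therefore satisfies
$$\mu_i(v)\,r_i\le\frac v{1-\delta}\,\mathbb E[\tilde\pi(1-\tilde\pi)]\le\frac{v\,w(Z;i,v)}{1-\delta}<c\,\mu_i(v),$$
where the last inequality holds because the process has stopped. By Lemma 1, this type strictly prefers activity.

**Step IV (Equilibrium).** Consider the finite game in which types outside $Z$ must be active, types in $Z$ choose from $\{0,1\}$, and prices lie in the supports of the valuations. It has a Nash equilibrium. By Step III and Lemma 1, this is an equilibrium of the unrestricted game.

Only types in $Z$ hide, so (12) gives the first bound of the theorem. The second follows from (9) and Lemma 2 with $\sigma=0$, since $D_0\le H(\mathbf v)$. ∎

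## Appendix I: Proof for Proposition 1

Let $p_i(\mathbf s_{-i})$ be an optimal fallback price when all users are active. The seller commits to charge user $i$ this price whether or not he is profiled. His purchase surplus then does not depend on $x_i$, so $x_i=1$ is strictly dominant.

With all users active, the event $\{s_i=\bot\}$ has probability $1-\delta$ and is independent of $(\mathbf v,\mathbf s_{-i})$. Lemma 4 gives
$$(1-\delta)\,\mathbb E[p_i\mathbf 1\{v_i\ge p_i\}]\ge(1-\delta)\big(\mathbb E\min\{v_i,y\}-2\sigma\big)-2y\chi_i .$$
Summing over $i$ and applying Lemma 2 proves the bound. A seller facing unaware users can use the same fallback prices and charge profiled users their valuations, which earns at least as much. ∎

## Appendix J: Proof for Corollary 2

Add independent Gaussian noise of variance $\tau^2=(\sigma-\sigma_0)^2d/(2\ln d)$ to each valuation. Let $\theta_i$ be the average of the noisy valuations of $i$'s neighbors.

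Each valuation has variance at most $\bar v^2/4$. The Gaussian channel bound [23] and data processing give
$$I(\mathbf v;\boldsymbol\theta)\le\frac n2\ln\Big(1+\frac{\bar v^2}{4\tau^2}\Big)\le\frac{n\bar v^2\ln d}{4(\sigma-\sigma_0)^2d}.$$
The noise in $\theta_i$ has variance at most $\tau^2/d$, so it exceeds $\sigma-\sigma_0$ in absolute value with probability at most $2/d$. This proves the bound on $D_\sigma$.

For the last claim, apply Theorem 1 with $y=\max\{\bar v,c\}$ and any $\sigma\in(\sigma_0,c/2)$. Then let $\sigma$ decrease to $\sigma_0$. ∎

## Appendix K: Proof for Proposition 2

We modify the construction of Appendix F. Let $d$ bound the degrees. Fix $\epsilon\in(0,1/3)$ with $\Delta c\le2\sigma$, a constant $m$ with $(1-\delta)^m\le\epsilon$, and $\rho=2$. Take $M$ to be a large constant.

Partition the regular users into at most $d+1$ independent sets. Replace the seed labels by one label for each set, of total weight $\ell_1+u_1$. Under this label, the members of the set independently have level $1$ or $2$, with odds $\ell_1:u_1$. All other regular users have level $M'$.

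The seller's prices are unchanged, because given the label, other users' signals say nothing about a member's level. A user of level $2$ still has no active regular neighbor, so the incentive checks for levels below $M'$ are unchanged.

The seed labels now have total weight at most $(d+1)(\ell_1+1)$, which is negligible relative to $u_M$ for large $M$. A user of level $M'$ therefore has $r_i$ of order $M$, while $b_i\le\ln(\omega_0+d)$. So he hides, and the strategies form a PBE.

As $M$ grows, the probability of the top label tends to $1$ and the mean purchase surplus grows linearly in $M$. Choose $M$ large enough, depending on $\eta$ but not on $n$, that both claimed bounds hold for all large $n$.

Finally, under a seed label put $\theta_i=\frac32\Delta c$ for the members of its set. Put $\theta_i=v_i$ in all other cases. The vector $\boldsymbol\theta$ takes a bounded number of values, and $|v_i-\theta_i|\le\Delta c/2\le\sigma$ except for the at most $md$ neighbors of anchors. Hence $D_\sigma=O(1)$. ∎
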